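\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{A Generic Newman--Slater Theorem \\ and Identifiability of Deep Polynomial Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
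\maketitle

\begin{abstract}
Kohn, Marchetti, Massarenti and Mella conjectured that a generic polynomial $\sigma$ of large degree sends any $k$ distinct nonconstant polynomials to linearly independent ones. We prove this conjecture and its origin-passing variant. Degree $O(k^3\log^2k)$ suffices, and a single Zariski open set of polynomials $\sigma$ serves inputs of all degrees. For the weak form of the conjecture, in which the open set may depend on the degree of the inputs, we lower the quadratic threshold of Chang and Hendi to a linear one, which is optimal up to a constant factor. In both results the constant $1$ can be added to the independent family. As a consequence, we determine the identifiable parameters of deep networks, with or without biases, for generic activations whose degree is linear in the width.
\end{abstract}

\section{Introduction}\label{sec:intro}

To what extent does the function computed by a neural network determine its parameters? For multilayer perceptrons (MLPs), which alternate affine maps with an entrywise activation $\sigma$, the best one can hope for is uniqueness up to reordering the neurons of each hidden layer. This property is called \emph{identifiability}. Its study goes back to work on sigmoidal networks \cite{sussmann,fefferman}.

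Polynomial activations make the question accessible to algebraic geometry \cite{invitation}. Monomial activations are treated in \cite{finkel,usevich}, and finiteness of the generic fiber for generic activations is proved in \cite{razor}. A basic tool in the monomial case is the theorem of Newman and Slater \cite{NS}: high powers of $k$ pairwise nonproportional polynomials are linearly independent, and the required exponent depends only on $k$. Kohn, Marchetti, Massarenti and Mella proposed the following analogue over a field $\KK$ of characteristic zero.

\begin{conj}[{\cite[Conjecture 1.2]{KMMM}}]\label{conj:strong}
For each $k\geq2$ and all $r$ beyond a threshold $R(k)$, some nonempty Zariski open set $U\subseteq\KK[z]_{\leq r}$ consists of polynomials $\sigma$ such that $\sigma(p_1),\dots,\sigma(p_k)$ are linearly independent whenever $p_1,\dots,p_k$ are distinct nonconstant multivariate polynomials.
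\end{conj}

They proved it for $k=2$. For general $k$, their main theorem \cite[Theorem 2.5]{KMMM} covers inputs of degree at most $m$ when $r\geq\frac k2(3km+4k-m)$. They also stated a \emph{weak conjecture} \cite[Conjecture 2.6]{KMMM}, in which $U$, but not the threshold, may depend on $m$. Chang and Hendi \cite{CH} proved the weak conjecture and its origin-passing variant for $r\geq(5k^2-9k+8)/2$. This gives identifiability of bias-free MLPs of width $D$ for $r\geq10D^2-9D+4$, and is the strongest earlier result known to us. As they point out, it leaves Conjecture~\ref{conj:strong} open, because the union over all $m$ of the exceptional sets could be Zariski dense.

We prove Conjecture~\ref{conj:strong}, and we determine the order of growth of the threshold in the weak conjecture. Logarithms are natural.

\begin{thm}\label{thm:intro}
Let $k\geq2$.
\begin{enumerate}
\item[(a)] If $r\geq10^4k^3(\log k)^2$, there is a nonempty Zariski open set $U_{k,r}\subseteq\KK[z]_{\leq r}$ such that
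$$1,\ \sigma(p_1),\ \dots,\ \sigma(p_k)$$
are linearly independent for all $\sigma\in U_{k,r}$ and all distinct nonconstant multivariate polynomials $p_1,\dots,p_k$, of arbitrary degrees.
\item[(b)] If $r\geq400k$, then for every $m\geq 1$ there is a nonempty Zariski open set $U_{k,r,m}\subseteq\KK[z]_{\leq r}$ on which the same conclusion holds for inputs of degree at most $m$.
\end{enumerate}
\end{thm}

Parts (a) and (b) follow from Theorems~\ref{thm:strong} and~\ref{thm:linear}, whose proofs are independent of each other. The conclusion fails for every $\sigma$ when $r<k$ (Remark~\ref{rem:lower}), so (b) is sharp up to the constant. We have not optimized the constants. The bound in (b) is smaller than that of \cite{CH} exactly when $k\geq162$, and \cite{CH} also treats rational inputs, which we do not consider. Section~\ref{sec:origin} derives the origin-passing variants. Section~\ref{sec:MLP} proves identifiability for $r\geq800D$, including for networks with biases.

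Several ingredients are borrowed. The proof of (b) differentiates a relation with respect to the coefficients of $\sigma$. This is the variational method of Clemens, Ein and Voisin (see \cite{voisin}), which Chang and Hendi applied to the present problem. It also uses the recurrence for leading coefficients from \cite[Lemma 2.2]{KMMM} and a Wronskian count in the tradition of \cite{NS}. The new step is a lower bound for the number of degrees that the differentiated relations must occupy.

The proof of (a) uses an auxiliary polynomial with a high order of vanishing, as in Diophantine approximation \cite{roth}. Counting monomials on a jet space and differentiating along ``slanted'' vector fields of low degree are ideas from Siu's work on hyperbolicity \cite{siu}; see also \cite{merker,darondeau}. Fields of this kind for jets of order zero appear in \cite{CH}. We apply such fields to the tangent cone of the auxiliary polynomial along a putative relation. Hyperbolicity theorems for general hypersurfaces \cite{siu,brotbek} do not apply here, since the hypersurfaces $\sum_i\lambda_i\sigma(x_i)=c$ form a very special family, and some of them contain lines for every $\sigma$. The recent preprint \cite{kobayashi} also studies hyperbolicity of hypersurfaces; we have not compared its method with ours.

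\section{Linear independence of polynomial compositions}\label{sec:general}

Throughout, $\KK$ has characteristic zero and $\sigma=a_0+a_1z+\dots+a_rz^r$. We put $\deg0=-\infty$ and write $\Pcal_b$ for the space of polynomials in $\KK[t]$ of degree less than $b$.

\begin{defn}
The polynomial $\sigma$ is \emph{$k$-separating} if $1,\sigma(p_1),\dots,\sigma(p_k)$ are linearly independent for all distinct nonconstant multivariate polynomials $p_1,\dots,p_k$. It is \emph{$k$-separating up to degree $m$} if this holds whenever all $\deg p_i\leq m$.
\end{defn}

Neither property depends on $a_0$. Both pass from $k$ to smaller integers, since a short tuple can be completed by linear polynomials.

\subsection{Reduction to one variable}

As in \cite[Section 2.1]{KMMM}, restriction to a general line through the origin keeps the $p_i$ distinct and does not change their degrees. Thus $\sigma$ fails to be $k$-separating exactly when there is a relation
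\begin{equation}\label{eq:relation}
\sum_{i=1}^k\lambda_i\sigma(p_i)\in\KK,\qquad \lambda\in\KK^k\setminus\{0\},\quad p_1,\dots,p_k\in\KK[t]\text{ distinct and nonconstant}.
\end{equation}
The same is true with a bound on the degrees.

\subsection{Polynomials of equal degree}

This subsection prepares the proof of the linear bound. We first show that a large space of linear recurrence sequences cannot have a sparse support. Sequences are indexed by $h\in\ZZ_{\geq0}$. For a space $W$ of sequences, $\supp W$ is the set of $h$ at which some member of $W$ is nonzero.

\begin{lemm}\label{lem:support}
Let $\alpha_1,\dots,\alpha_g\in\KK^*$ be distinct. For $1\leq c\leq g$, let $E_c$ be a vector space of sequences of the form $\pi(h)\alpha_c^h$, where $\pi$ is a polynomial of degree less than $n_c$. Put $n=\sum_cn_c$. Then the sum $E=\sum_cE_c$ is direct, and for every subspace $W\subseteq E$ and every finite interval $I\subseteq\ZZ_{\geq0}$,
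$$
(|I|-2n)\dim W\leq|I\cap\supp W|\cdot\dim E.
$$
\end{lemm}

\begin{proof}
The generating function of a sequence in $E_c$ is a linear combination of $(1-\alpha_cx)^{-i}$, $1\leq i\leq n_c$. Hence the sum is direct. The hypotheses are preserved by shifting all sequences, so we may assume that $I$ starts at $0$.

Put $S=I\cap\supp W$, $w=\dim W$ and $q=|S|+w$. Let $\phi_1,\dots,\phi_w$ be the generating functions of a basis of $W$. They vanish at infinity, so together with the monomials $x^h$, $h\in S$, they form $q$ linearly independent rational functions. Their Wronskian $\Omega$ is therefore nonzero. It satisfies
$$
\deg\Omega\leq\sum_{h\in S}h-\binom q2,\qquad \ord_0\Omega\geq\sum_{h\in S}h+w|I|-\binom q2.
$$
For the second inequality, subtract from each $\phi_i$ a combination of the monomials so that it vanishes to order at least $|I|$ at $0$.

The only possible finite poles of $\Omega$ are the points $1/\alpha_c$. For a given $c$, we can choose the basis of $W$ so that at most $\min(w,\dim E_c)$ of the $\phi_i$ have a pole at $1/\alpha_c$. The pole order of $\Omega$ there is thus at most $\min(w,\dim E_c)(n_c+q)$. The degree of $\Omega$ is the sum of its orders at all finite points over $\overline\KK$, so
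$$
w|I|\leq\sum_c\min(w,\dim E_c)(n_c+q)\leq wn+(|S|+w)\dim E.
$$
The claim follows because $\dim E\leq n$.
\end{proof}

Let $p_1,\dots,p_k\in\KK[t]$ be distinct and nonconstant. To a tuple $\delta=(f_i,g_i)_{i=1}^k\in\KK[t]^{2k}$ we attach the sequence of polynomials
\begin{equation}\label{eq:delta}
\delta(h):=\sum_{i=1}^k\bigl(f_ip_i^h+hg_ip_i^{h-1}\bigr),\qquad h\geq0.
\end{equation}
Suppose for now that all $p_i$ have the same degree $\mu$. The \emph{level} of $\delta$ is
$$\nu(\delta):=\max_{h\geq0}\,(\deg\delta(h)-\mu h).$$
If the level is finite, the \emph{symbol} of $\delta$ is the nonzero sequence whose $h$-th term is the coefficient of $t^{\mu h+\nu(\delta)}$ in $\delta(h)$.

\begin{lemm}\label{lem:symbols}
Let $p_1,\dots,p_k$ be distinct of degree $\mu\geq1$, let $b\geq1$, and let $\Scal=(\Pcal_b\times\Pcal_{b+\mu})^k$. For $\nu\in\ZZ$, let $E^\nu$ consist of $0$ and the symbols of the elements of $\Scal$ of level $\nu$.
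\begin{enumerate}
\item[(i)] Every nonzero $\delta\in\Scal$ satisfies $-(2k-1)\mu\leq\nu(\delta)<b$.
\item[(ii)] The $E^\nu$ are vector spaces, and $\sum_\nu\dim E^\nu=k(2b+\mu)$.
\item[(iii)] For every subspace $W\subseteq E^\nu$ and every finite interval $I\subseteq\ZZ_{\geq0}$,
$$(|I|-4k)\dim W\leq|I\cap\supp W|\cdot\dim E^\nu.$$
\end{enumerate}
\end{lemm}

\begin{proof}
The upper bound in (i) is clear. The confluent Vandermonde matrix of the $p_i$ is invertible over $\KK(t)$, so one of the polynomials $\delta(0),\dots,\delta(2k-1)$ is nonzero. This gives the lower bound. Part (ii) holds because the $E^\nu$ are the graded pieces of the filtration of $\Scal$ by level.

For (iii), group the $p_i$ by their leading coefficients $\alpha_c$. Let $k_c$ be the size of the $c$-th group, and write $\Scal=\bigoplus_c\Scal_c$ accordingly. Take a nonzero $\delta\in\Scal_c$. The sequence $t^{-\mu h-\nu(\delta)}\delta(h)$ has terms in $\KK[t^{-1}]$. It is annihilated by $\prod_i(\mathsf S-t^{-\mu}p_i)^2$, where $\mathsf S$ is the shift in $h$ and $i$ runs over the group. Setting $t^{-1}=0$ shows that $(\mathsf S-\alpha_c)^{2k_c}$ annihilates the symbol. The symbol therefore has the form $\pi(h)\alpha_c^h$ with $\deg\pi<2k_c$.

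In particular, symbols coming from different groups cannot cancel. So the level of an element of $\Scal$ is the largest level of its components, and $E^\nu=\bigoplus_cE_c^\nu$, where $E^\nu_c$ is defined from $\Scal_c$. Now apply Lemma~\ref{lem:support} with $n=2k$.
\end{proof}

\subsection{Polynomials of bounded degree}

We first treat activations with algebraically independent coefficients. A relation \eqref{eq:relation} then has first-order deformations in every coefficient direction. We compare the space of these deformations with the space spanned by the power sums $\sum_i\lambda_ip_i^h$. The relation bounds the second in terms of the first, and Lemma~\ref{lem:symbols} gives an incompatible bound in the other direction.

\begin{prop}\label{prop:transcendental}
If $r\geq400k$ and $a_1,\dots,a_r\in\KK$ are algebraically independent over $\QQ$, then $\sigma$ is $k$-separating.
\end{prop}

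\begin{proof}
Suppose that \eqref{eq:relation} holds. Replacing $t$ by $t^2$, we may assume that all $\deg p_i$ are even. Put $Q_h=\sum_i\lambda_ip_i^h$, so that $\sum_{h=1}^ra_hQ_h\in\KK$.

Since the characteristic is zero, there are derivations $\partial_1,\dots,\partial_r$ of $\KK$ with $\partial_ja_j=1$ and $\partial_ja_h=0$ for $1\leq h\leq r$, $h\neq j$. They act coefficientwise on $\KK[t]$ and do not increase degrees. Let $\theta_j=(\partial_j\lambda_i,\ \lambda_i\partial_jp_i)_{i=1}^k$. In the notation \eqref{eq:delta}, we have $\theta_j(h)=\partial_jQ_h$. Differentiating the relation gives
\begin{equation}\label{eq:varied}
Q_j+\sum_{h=1}^ra_h\theta_j(h)\in\KK,\qquad1\leq j\leq r.
\end{equation}
Some $\theta_j$ is nonzero. Otherwise $Q_1,\dots,Q_k$ would be constant, so $\sum_i\lambda_ip_i'p_i^{h}=0$ for $0\leq h<k$. The Vandermonde determinant would then force $\lambda=0$.

\medskip\noindent\emph{Step 1: choice of a scale.}
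For an integer $b\geq1$, let $\Acal_b=\sum_j\Pcal_b\theta_j\subseteq\KK[t]^{2k}$. Its elements satisfy
\begin{equation}\label{eq:Abound}
\deg f_i<b,\qquad\deg g_i<b+\deg p_i.
\end{equation}
Let $\pi_b$ be the projection that keeps the pairs $(f_i,g_i)$ with $\deg p_i\geq b$ and sets the others to zero. Put $\rho(b)=\dim_\KK\pi_b(\Acal_b)$. Then $\rho(1)>0$, and $\rho(b)=0$ for large $b$. Moreover, $\rho(b)\leq\rho(b+1)$ unless $b$ is the degree of some $p_i$. Hence $b\rho(b)$ attains its maximum at such a degree, which we write as $2d$ with $d\in\ZZ_{\geq1}$. With $\rho:=\rho(2d)>0$, maximality gives
$$
\rho(d)\leq2\rho,\qquad\rho(6d)\leq\rho/3.
$$
The kernel of $\pi_{6d}$ on $\pi_{2d}(\Acal_{2d})$ thus has dimension at least $2\rho/3$. Lifting it, we obtain a subspace $\Dcal\subseteq\Acal_{2d}$ such that
\begin{equation}\label{eq:D}
\dim\Dcal\geq\tfrac23\rho,\qquad\pi_{2d}\text{ is injective on }\Dcal,\qquad\pi_{6d}(\Dcal)=0.
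\end{equation}

\medskip\noindent\emph{Step 2: the power sums occupy few degrees.}
Let $V=\sum_{h=1}^r\Pcal_dQ_h+\Pcal_{(r+1)d}$. By \eqref{eq:varied}, the map $\delta\mapsto\sum_{h=1}^ra_h\delta(h)$ sends $\Acal_d$ onto $V/\Pcal_{(r+1)d}$. By \eqref{eq:Abound}, it factors through $\pi_d$. Therefore $\dim V/\Pcal_{(r+1)d}\leq2\rho$.

Let $H$ be the set of $h\in\{1,\dots,r\}$ for which there is \emph{no} relation
\begin{equation}\label{eq:syzygy}
c_1Q_1+\dots+c_hQ_h\in\Pcal_{(r+1)d},\qquad c_1,\dots,c_h\in\Pcal_d,\quad c_h\neq0.
\end{equation}
The polynomials $t^iQ_h$ with $h\in H$ and $0\leq i<d$ are independent modulo $\Pcal_{(r+1)d}$. Next, let
$$
V':=\sum_{h=1}^r\Pcal_{5d}Q_h+\Pcal_{(r+5)d}=\sum_{i=0}^4t^{id}V,
$$
and let $J$ be the set of integers $\geq(r+5)d$ that are degrees of elements of $V'$. Then $|J|=\dim V'/\Pcal_{(r+5)d}$. We conclude that
\begin{equation}\label{eq:HJ}
d|H|\leq2\rho,\qquad|J|\leq10\rho.
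\end{equation}

\smallskip\noindent\emph{Claim.} Let $\delta\in\Acal_{2d}$, $h\in\{1,\dots,r\}\setminus H$ and $e=\deg\delta(h)$. If $e\geq(r+4)d$ and $\deg\delta(l)\leq e-d$ for all $l<h$, then $J$ contains every integer in $[e+d,e+2d)$.

\smallskip
Indeed, applying $\partial_j$ to \eqref{eq:syzygy} gives $\sum_{l=1}^hc_l\theta_j(l)\in V$. Hence $u:=\sum_{l=1}^hc_l\delta(l)$ satisfies $t^iu\in V'$ for $0\leq i<2d$. The term $c_h\delta(h)$ has larger degree than all other terms of $u$, so $e\leq\deg u<e+d$. The Claim follows.

\medskip\noindent\emph{Step 3: separating inputs of different degrees.}
Let $\mu$ range over the degrees of the $p_i$, and let $k_\mu$ be the number of inputs of degree $\mu$. Write $\delta=\sum_\mu\delta_\mu$, where $\delta_\mu$ involves only those inputs. For $\delta\in\Acal_{2d}$, Lemma~\ref{lem:symbols} applies to each $\delta_\mu$, with $k_\mu$ in place of $k$ and $b=2d$. We write $E_\mu^\nu$ for the corresponding spaces of symbols.

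Divide the integers in $(r-190k,r]$ into consecutive blocks $B_\mu$ of length $190k_\mu$, in increasing order of $\mu$. Let $I_\mu$ be $B_\mu$ without its first $3k_\mu$ elements. Choose real numbers $\beta_\mu$, pairwise incongruent modulo $\ZZ$, such that
$$
\mu'h-\beta_{\mu'}<\mu h-\beta_\mu\qquad\text{for }h\in B_\mu\text{ and }\mu'\neq\mu.
$$
To do so, let the lines $h\mapsto\mu h-\beta_\mu$ for successive degrees cross strictly between their blocks, and then perturb slightly.

For nonzero $\delta\in\Dcal$, the maximum $\|\delta\|:=\max_\mu(\nu(\delta_\mu)+\beta_\mu)$ is attained at a unique $\mu$. We say that $\delta$ has \emph{type} $(\mu,\nu(\delta_\mu))$. Let $W_{\mu,\nu}\subseteq E^\nu_\mu$ consist of $0$ and the symbols of $\delta_\mu$ for all $\delta\in\Dcal$ of type $(\mu,\nu)$. These spaces are the graded pieces of the filtration of $\Dcal$ by $\|\cdot\|$, so
\begin{equation}\label{eq:graded}
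\dim\Dcal=\sum_{\mu,\nu}\dim W_{\mu,\nu}.
\end{equation}

Let $\delta\in\Dcal$ have type $(\mu,\nu)$, and let $h\in B_\mu$. The choice of the $\beta_\mu$ gives
\begin{equation}\label{eq:dominance}
\mu'h+\nu(\delta_{\mu'})<\mu h+\nu\qquad\text{for }\mu'\neq\mu.
\end{equation}
By \eqref{eq:D}, $\delta_{\mu'}\neq0$ for some $\mu'\geq2d$, possibly $\mu'=\mu$. Using Lemma~\ref{lem:symbols}(i) and $r\geq400k$, we get
\begin{equation}\label{eq:large}
\mu h+\nu\geq\mu'(h-2k)\geq2d(r-192k)\geq(r+4)d.
\end{equation}
As $\nu<2d$ and $h\leq r$, this forces $\mu>d$. Also $\mu<6d$ by \eqref{eq:D}.

Now suppose that $h\in I_\mu$ and that the symbol of $\delta_\mu$ is nonzero at $h$. Then \eqref{eq:dominance} shows that $\deg\delta(h)=\mu h+\nu$. Applied at $h-1\in B_\mu$, it shows that $\deg\delta(l)\leq\mu(h-1)+\nu$ for all $l<h$. By \eqref{eq:large} and the Claim,
\begin{equation}\label{eq:slot}
h\in(I_\mu\cap\supp W_{\mu,\nu})\setminus H\quad\Longrightarrow\quad\ZZ\cap[\mu h+\nu+d,\ \mu h+\nu+2d)\subseteq J.
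\end{equation}

\medskip\noindent\emph{Step 4: counting.}
From now on, $\mu$ ranges over the degrees that occur in some type, so $d<\mu<6d$. Among the $\nu$ with $W_{\mu,\nu}\neq0$, choose $\nu_\mu$ so that $S_\mu:=I_\mu\cap\supp W_{\mu,\nu_\mu}$ has the largest cardinality.

The intervals in \eqref{eq:slot} for the triples $(\mu,\nu_\mu,h)$ with $h\in S_\mu$ are pairwise disjoint. For a fixed $\mu$, this follows from $\mu>d$. If $\mu'<\mu$, $h'\in S_{\mu'}$ and $h\in S_\mu$, then $h\geq h'+3k_\mu+1$, and Lemma~\ref{lem:symbols}(i) gives
$$
\mu h+\nu_\mu\geq\mu(h-2k_\mu+1)\geq\mu(h'+3)>\mu'h'+3d>\mu'h'+\nu_{\mu'}+d.
$$
Hence $\sum_\mu|S_\mu|\leq|H|+|J|/d\leq12\rho/d$ by \eqref{eq:HJ}. Since $|I_\mu|-4k_\mu=183k_\mu$, equation \eqref{eq:graded} and Lemma~\ref{lem:symbols}(ii),(iii) yield
$$
\dim\Dcal\leq\sum_\mu\frac{|S_\mu|}{183k_\mu}\,k_\mu(4d+\mu)\leq\frac{10d}{183}\cdot\frac{12\rho}{d}<\frac23\rho.
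$$
This contradicts \eqref{eq:D}.
\end{proof}

\begin{thm}\label{thm:linear}
Let $k,m\geq1$ and $r\geq400k$. There is a nonzero polynomial $\Theta_{k,r,m}\in\ZZ[A_1,\dots,A_r]$ such that, over every field of characteristic zero, each $\sigma$ with $\Theta_{k,r,m}(a_1,\dots,a_r)\neq0$ is $k$-separating up to degree $m$.
\end{thm}

\begin{proof}
The tuples $(a_1,\dots,a_r,\lambda,p_1,\dots,p_k)$ satisfying \eqref{eq:relation} with all $\deg p_i\leq m$ form a scheme of finite type over $\QQ$. By Chevalley's theorem, its image in $\mathbb A^r_\QQ$ is constructible. The image omits the generic point, since a point above it would contradict Proposition~\ref{prop:transcendental} over its residue field. So the image lies in a hypersurface defined over $\QQ$.
\end{proof}

\subsection{Polynomials of arbitrary degree}

We now construct one polynomial in $a_1,\dots,a_r$ that vanishes whenever a relation exists, whatever the degrees of the inputs. The idea is to retain only a fixed number of Taylor coefficients of each input.

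Fix $n\geq1$. Consider indeterminates $A_1,\dots,A_r$, $\Lambda_1,\dots,\Lambda_k$, $Y_1,\dots,Y_n$, and $X_{i,l}$ for $1\leq i\leq k$ and $0\leq l\leq n$. Put $X_i(\eps)=\sum_lX_{i,l}\eps^l$. For $1\leq l\leq n$, let $F_l\in\ZZ[A,\Lambda,X]$ be the coefficient of $\eps^l$ in
$$
\sum_{i=1}^k\Lambda_i\sum_{h=1}^rA_hX_i(\eps)^h.
$$
Finally, set
$$
\eta:=1+\frac12+\dots+\frac1n,\qquad\kappa:=3(k+1)(\eta+3).
$$

\begin{lemm}\label{lem:auxiliary}
Assume that $3^n\geq(\eta+2)^{3k}r^k$. Then, for some $j\geq1$, the ideal
$$(Y_1-F_1,\dots,Y_n-F_n)^j\subseteq\ZZ[A,\Lambda,X,Y]$$
contains a nonzero polynomial $G$ whose total degree in $(\Lambda,X,Y)$ is at most $\kappa j$.
\end{lemm}

\begin{proof}
Put $M=(k+1)n$, $u=3(k+1)j$ and $w=nu=3Mj$. All asymptotics are for $j\to\infty$. For $l\geq1$, give $X_{i,l}$ and $Y_l$ the weight $l$. The monomials of weight at most $w$ in these $M$ variables are the lattice points of a simplex, and their number is
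$$
B\sim\frac{w^M}{M!\,(n!)^{k+1}}.
$$
The centroid of the simplex shows that their average degree is asymptotic to $(k+1)\eta w/(M+1)=\eta uM/(M+1)$. For large $j$, it is therefore less than $\eta u$. By Markov's inequality, at least $B/(\eta+1)$ of these monomials have degree at most $(\eta+1)u$.

Multiply each of the latter by all monomials that have degree at most $u$ in $\Lambda$ and degree at most $u$ in $X_{1,0},\dots,X_{k,0}$. Let $G$ be a linear combination of the products, with unknown coefficients in $\QQ(A)$. Its degree is at most $(\eta+3)u=\kappa j$, and the number of unknowns is at least
$$
(1+o(1))\,\frac{B}{\eta+1}\left(\frac{u^k}{k!}\right)^2.
$$

We require that $G(\Lambda,X,Y+F)$ contain no monomial of degree less than $j$ in $Y$. Each $F_l$ is homogeneous of weight $l$, linear in $\Lambda$, and of degree at most $r$ in the $X_{i,0}$. So every monomial of $G(\Lambda,X,Y+F)$ has weight at most $w$, degree at most $(\eta+2)u$ in $\Lambda$, and degree at most $r(\eta+2)u$ in the $X_{i,0}$. The number of homogeneous linear conditions is thus at most
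$$
(1+o(1))\,\frac{j^n}{n!}\cdot\frac{w^{kn}}{(kn)!\,(n!)^k}\cdot(\eta+2)^{2k}r^k\left(\frac{u^k}{k!}\right)^2.
$$
We have $(j/w)^nM!/(kn)!\leq(jM/w)^n=3^{-n}$. The ratio of conditions to unknowns is therefore at most $(1+o(1))\,3^{-n}(\eta+1)(\eta+2)^{2k}r^k$, which is less than $1$ for large $j$. Take a nonzero solution and clear denominators.
\end{proof}

The next lemma shows that a change of Taylor coefficients of degree $rm$ in $t$ can be produced by a variation of $\sigma$ of much smaller degree in $t$. Given $p_1,\dots,p_k\in\KK[t]$ and $\lambda\in\KK^k$, define the $\KK(t)$-linear map
$$
T=(T_1,\dots,T_n):\KK(t)[z]_{\leq r}\longrightarrow\KK(t)^n
$$
by letting $T_l(z^h)$ be the coefficient of $\eps^l$ in $\sum_i\lambda_ip_i(t+\eps)^h$. Note that $T(1)=0$. We write $\mathbf e_1,\dots,\mathbf e_n$ for the standard basis of $\KK(t)^n$.

\begin{lemm}\label{lem:interpolation}
Let $k\geq2$, $n\geq3$ and $r\geq k(n+1)$. Suppose that $\lambda_1=1$, that $m:=\deg p_1\geq1$, and that $p_i\neq p_1$ and $\deg p_i\leq m$ for $i>1$. Put $C=(4kn-1)m$.
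\begin{enumerate}
\item[(i)] The kernel of $T$ is spanned by elements of $\KK[t,z]$ of degree at most $C$ in $t$.
\item[(ii)] There is a nonzero $\Delta\in\KK[t]_{\leq C}$ such that every vector in $\Delta\cdot(\KK[t]_{\leq rm})^n$ equals $T(\tau)$ for some $\tau\in\KK[t,z]$ with $\deg_z\tau\leq r$ and $\deg_t\tau\leq C$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $N=n+1$. We first work over $\ZZ[X]$. Let
$$
u=z-X_{1,0},\quad v=X_{1,1},\quad\Pi=\prod_{i>1}(z-X_{i,0}),\quad\pi=\prod_{i>1}(X_{1,0}-X_{i,0}),\quad\Delta=\pi^{2n+1}v^{2n}.
$$
Let $\psi(u)$ be the power series inverse to $\eps\mapsto X_1(\eps)-X_{1,0}$. Substituting $\eps=v\zeta$ in the equation $u=X_1(\eps)-X_{1,0}$ gives
$$u/v^2=\zeta+\sum_{l\geq2}X_{1,l}v^{l-2}\zeta^l,$$
so $\psi\in\ZZ[X][[u/v^2]]$. Likewise $\Pi/\pi\in1+(u/\pi)\ZZ[X][u/\pi]$, so $\pi^N\Pi^{-N}\in\ZZ[X][[u/\pi]]$. For $1\leq l\leq n$, the truncation $\chi_l$ of the series $\Delta\Pi^{-N}\psi^l$ to degree at most $n$ in $u$ therefore lies in $\ZZ[X,z]$. The polynomial $\tau_l:=\Pi^N\chi_l$ has degree less than $kN$ in $z$, and
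\begin{equation}\label{eq:hermite}
\tau_l(X_1(\eps))\equiv\Delta\eps^l,\qquad\tau_l(X_i(\eps))\equiv0\quad(i>1)\pmod{\eps^N}.
\end{equation}
The series $\psi$ is unchanged when $z$ and all the variables $X$ are multiplied by a common scalar. Hence $\tau_l$ is homogeneous in $(X,z)$ of the same degree as $\Delta$, namely $2kn+k-1$.

Now specialize $X_{i,l}=p_i^{(l)}(t)/l!$. Then $\Delta\neq0$, both $\Delta$ and $\tau_l$ have degree at most $(2kn+k-1)m$ in $t$, and $T(\tau_l)=\Delta\mathbf e_l$. Since $k\geq2$ and $n\geq3$, we have
\begin{equation}\label{eq:budget}
(2kn+k-1)+(kN-1)+n\leq4kn-1.
\end{equation}

(i) The map $\tau\mapsto\Delta\tau-\sum_lT_l(\tau)\tau_l$ has image $\ker T$. The monomials $z^h$ with $h<kN$, together with the polynomials $z^h\prod_{i=1}^k(z-p_i)^N$ with $h\leq r-kN$, form a basis of $\KK(t)[z]_{\leq r}$. The latter polynomials already lie in $\ker T$ and have degree at most $kNm\leq C$ in $t$. The images of the monomials have degree at most $C$ in $t$, by \eqref{eq:budget} and $\deg T_l(z^h)\leq hm$.

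(ii) It suffices to obtain $\Delta f\mathbf e_l$ for $f\in\KK[t]_{\leq rm}$. Repeated division by $p_1$ gives
$$f=\sum_{h=0}^{r-kN+1}f_hp_1^h,\qquad\deg f_h\leq(kN-1)m.$$
In this sum, replace $p_1^h=(z-u)^h$ by $\sum_{s\leq\min(n,h)}\binom hs(-u)^sz^{h-s}$, where now $u=z-p_1$. The result $\phi\in\KK[t,z]$ satisfies
$$
\phi\equiv f\pmod{u^N},\qquad\deg_z\phi\leq r-kN+1,\qquad\deg_t\phi\leq(kN-1+n)m.
$$
By \eqref{eq:hermite} and \eqref{eq:budget}, the polynomial $\tau=\phi\tau_l$ has the required properties.
\end{proof}

The last ingredient is a lower bound for the degree of a form that vanishes to high order on a linear subspace. We write $\partial_v$ for the directional derivative along a vector $v$.

\begin{lemm}\label{lem:forms}
Let $\ell=(\ell_1,\dots,\ell_n):\KK(t)^q\to\KK(t)^n$ be linear, let $C\geq0$, and let $f\in\KK[t]$ be nonzero. Suppose that $\ker\ell$ is spanned by vectors in $(\KK[t]_{\leq C})^q$. Suppose also that, for each $l$, there are $b_l\in\KK^q$ and $v_l\in(\KK[t]_{\leq C})^q$ with $\ell(b_l)=\mathbf e_l$ and $\ell(v_l)=f\mathbf e_l$. Let $\Phi$ be a nonzero form of degree $e$ in $q$ variables, with coefficients in $\KK[t]$, that lies in the ideal $(\ell_1,\dots,\ell_n)^j$ over $\KK(t)$. Then
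$$
\deg_t\Phi+eC\geq j\deg f.
$$
\end{lemm}

\begin{proof}
We use induction on $e$. The claim is trivial if $j=0$, so let $e\geq j\geq1$.

Suppose that $\partial_v\Phi\neq0$ for one of the given spanning vectors $v$ of $\ker\ell$. This derivative is a form of degree $e-1$ in $(\ell)^j$, and $\deg_t\partial_v\Phi\leq\deg_t\Phi+C$. The induction hypothesis gives the claim.

Otherwise, $\partial_v\Phi=0$ for all $v\in\ker\ell$. The kernel and the $b_l$ span $\KK(t)^q$, and $\Phi$ is not constant, so $\partial_{b_l}\Phi\neq0$ for some $l$. Since $v_l-fb_l\in\ker\ell$, we have $f\,\partial_{b_l}\Phi=\partial_{v_l}\Phi$. Thus
$$\deg_t\partial_{b_l}\Phi\leq\deg_t\Phi+C-\deg f.$$
The form $\partial_{b_l}\Phi$ has degree $e-1$, has coefficients in $\KK[t]$, and lies in $(\ell)^{j-1}$. Again the induction hypothesis gives the claim.
\end{proof}

\begin{thm}\label{thm:strong}
Let $k\geq2$ and $r\geq10^4k^3(\log k)^2$. There is a nonzero polynomial $\Theta_{k,r}\in\ZZ[A_1,\dots,A_r]$ such that, over every field of characteristic zero, each $\sigma$ with $\Theta_{k,r}(a_1,\dots,a_r)\neq0$ is $k$-separating. In particular, Conjecture~\ref{conj:strong} holds.
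\end{thm}

\begin{proof}
\emph{Step 1: parameters.}
Take $n=\lfloor2k\log r\rfloor$, so that $n\geq40$. We claim that
\begin{equation}\label{eq:numerics}
4kn\kappa<r\qquad\text{and}\qquad3^n\geq(\eta+2)^{3k}r^k.
\end{equation}
From $\eta\leq1+\log n$ and $k+1\leq3k/2$, we get
$$
4kn\kappa\leq36k^3(\log r)\bigl(4+\log(2k\log r)\bigr).
$$
The right side divided by $r$ decreases in $r$ in our range, so it suffices to consider $r_0=10^4k^3(\log k)^2$. We have $r_0\leq k^{18}$. Since $36\exp(4)<2^{11}$, we also have $4+\log(36k\log k)\leq13\log k$. The first inequality in \eqref{eq:numerics} now follows from $36\cdot18\cdot13<10^4$. For the second, note that $(\eta+2)^3\leq(3+\log n)^3\leq27n<r$ and that $3^n\geq\exp(n+1)\geq r^{2k}$.

Let $G$ and $j$ be given by Lemma~\ref{lem:auxiliary}. View $G$ as a polynomial in $(\Lambda,X,Y)$, and let $\Theta_{k,r}\in\ZZ[A]$ be one of its nonzero coefficients.

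Suppose that $a=(a_1,\dots,a_r)$ satisfies $\Theta_{k,r}(a)\neq0$ and that \eqref{eq:relation} holds. Replace $p_i$ by $0$ whenever $\lambda_i=0$. Then reorder so that $p_1$ has the largest degree $m$, and rescale so that $\lambda_1=1$. The hypotheses of Lemma~\ref{lem:interpolation} are now satisfied.

\medskip\noindent\emph{Step 2: the tangent cone.}
Consider the point with coordinates in $\KK[t]$ given by
$$
\xi:\qquad A=a,\quad\Lambda=\lambda,\quad X_{i,l}=p_i^{(l)}(t)/l!,\quad Y=0.
$$
Every $Y_l-F_l$ vanishes at $\xi$, because $\sum_i\lambda_i\sigma(p_i(t+\eps))$ is constant. Let $\ell_l$ be the differential of $Y_l-F_l$ at $\xi$. Let $\Phi$ be the lowest nonzero homogeneous part of the Taylor expansion of $G$ at $\xi$. Both are taken with respect to \emph{all} the variables $(A,\Lambda,X,Y)$. The form $\Phi$ has three properties.
\begin{itemize}
\item Its degree is at most $\kappa j$. Indeed, $G(a,\Lambda,X,Y)$ is a nonzero polynomial of degree at most $\kappa j$, so it vanishes to order at most $\kappa j$ at any point. This is where we use $\Theta_{k,r}(a)\neq0$.
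\item Its coefficients are polynomials in $t$ of degree at most $\kappa jm$. Indeed, only the $X$-coordinates of $\xi$ involve $t$, and they have degree at most $m$.
\item It lies in $(\ell_1,\dots,\ell_n)^j$. Indeed, the functions $A-a$, $\Lambda-\lambda$, $X-X(\xi)$ and $Y-F$ are polynomial coordinates centered at $\xi$, with linearly independent linear parts. In these coordinates every monomial of $G$ has degree at least $j$ in $Y-F$. The form $\Phi$ is obtained from the monomials of lowest total degree by replacing each $Y_l-F_l$ with $\ell_l$.
\end{itemize}

\medskip\noindent\emph{Step 3: the contradiction.}
We verify the hypotheses of Lemma~\ref{lem:forms} with $C$ and $\Delta$ from Lemma~\ref{lem:interpolation} and $f=t^{rm}\Delta$. Identify vectors in the $A$-directions with polynomials $\tau\in\KK(t)[z]_{\leq r}$ without constant term in $z$. Then $\ell(\tau)=-T(\tau)$. As $T(1)=0$, we may discard the constant terms of the polynomials supplied by Lemma~\ref{lem:interpolation}.

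Let $b$ be a coordinate vector in one of the directions $\Lambda,X,Y$. The entries of $\ell(b)$ are polynomials of degree at most $rm$. By Lemma~\ref{lem:interpolation}(ii), there is a $\tau_b$ of degree at most $C$ in $t$ with $T(\tau_b)=\Delta\ell(b)$. Thus $\Delta b+\tau_b\in\ker\ell$. Modulo these vectors, every element of $\ker\ell$ lies in the $A$-directions, and hence in $\ker T$. By Lemma~\ref{lem:interpolation}(i), $\ker\ell$ is therefore spanned by polynomial vectors of degree at most $C$. Finally, let $b_l$ be the coordinate vector of $Y_l$, and use Lemma~\ref{lem:interpolation}(ii) to find $v_l$ in the $A$-directions with $T(v_l)=-f\mathbf e_l$.

Lemma~\ref{lem:forms} now gives
$$
\kappa jm+\kappa j(4kn-1)m\geq jrm.
$$
The input degree $m$ cancels, leaving $4kn\kappa\geq r$. This contradicts \eqref{eq:numerics}.
\end{proof}

\section{Origin-Passing Polynomials}\label{sec:origin}

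Let $\KK[z]^0_{\leq r}$ be the subspace of $\KK[z]_{\leq r}$ given by $a_0=0$. The origin-passing conjectures of \cite{KMMM} ask for open subsets of this space and consider only inputs with $p_i(0)=0$. The condition on the inputs turns out to be unnecessary.

\begin{cor}\label{cor:origin}
Both parts of Theorem~\ref{thm:intro} hold with $\KK[z]^0_{\leq r}$ in place of $\KK[z]_{\leq r}$. In particular, \cite[Conjecture 3.1]{KMMM} holds with $R(k)=\lceil10^4k^3(\log k)^2\rceil$, and its weak form \cite[Conjecture 3.2]{KMMM} holds with $R(k)=400k$.
\end{cor}

\begin{proof}
The polynomials $\Theta_{k,r}$ and $\Theta_{k,r,m}$ do not involve $a_0$. Since $\KK$ is infinite, their nonvanishing defines nonempty open subsets of both $\KK[z]_{\leq r}$ and $\KK[z]^0_{\leq r}$. A nonzero polynomial that vanishes at the origin is nonconstant, so Theorems~\ref{thm:strong} and~\ref{thm:linear} cover the inputs in those conjectures.
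\end{proof}

\begin{rmk}\label{rem:lower}
Take $p_i=it$ for $1\leq i\leq k$. The polynomials $1,\sigma(p_1),\dots,\sigma(p_k)$ lie in a space of dimension $r+1$, so they are dependent if $r<k$. Without the constant $1$, they are dependent if $r<k-1$. Hence the least threshold in either weak conjecture lies between $k-1$ and $400k$.
\end{rmk}

\section{Identifiability of Polynomial MLPs}\label{sec:MLP}

For bias-free networks, the passage from linear independence to identifiability is \cite[Corollary 4.1]{KMMM}. It is observed in \cite[Remark 4.3]{KMMM} that independence together with the constant $1$ would handle biases as well. We adapt that argument to cover both cases.

\begin{defn}
Let $L\geq2$, and let $\mathbf d=(d_0,\dots,d_L)$ be positive integers. A \emph{parameter} is a tuple $\mathbf W=(W_j,b_j)_{j=1}^L$ with $W_j\in\RR^{d_j\times d_{j-1}}$ and $b_j\in\RR^{d_j}$. Its \emph{preactivations} are the polynomial vectors
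$$
p^{1}=W_1x+b_1,\qquad p^{j+1}=W_{j+1}\sigma(p^{j})+b_{j+1},
$$
and its network function is $f_{\mathbf W}=p^{L}$. In the \emph{bias-free} model, all $b_j$ are zero and we assume $\sigma(0)=0$.
\end{defn}

\begin{defn}
A parameter is a \emph{subnetwork} if, for some $0<j<L$, the matrix $W_j$ has a zero row, or $W_{j+1}$ has a zero column, or $(W_j\mid b_j)$ has two equal rows. It is \emph{identifiable} if every parameter with the same network function has the form $(P_jW_jP_{j-1}^\top,\ P_jb_j)_{j=1}^L$, where the $P_j$ are permutation matrices and $P_0,P_L$ are identities.
\end{defn}

\begin{cor}\label{cor:MLP}
Consider MLPs, with or without biases, whose hidden widths $d_1,\dots,d_{L-1}$ are at most $D$. In each of the following cases, a parameter is identifiable exactly when it is not a subnetwork.
\begin{enumerate}
\item[(a)] $r\geq8\cdot10^4D^3(\log2D)^2$, and $\sigma$ lies in a nonempty Zariski open set that depends only on $r$ and $D$. The same set serves all depths.
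\item[(b)] $r\geq800D$, and $\sigma$ lies in a nonempty Zariski open set that depends only on $r$, $D$ and $L$.
\end{enumerate}
\end{cor}

\begin{proof}
Hidden preactivations have degree at most $m=r^{L-2}$. We use the open set $\Theta_{2D,r}\neq0$ in case (a) and $\Theta_{2D,r,m}\neq0$ in case (b). In both cases, $\sigma$ is $2D$-separating up to degree $m$.

A subnetwork shares its function with infinitely many parameters, so it is not identifiable. Indeed, if a neuron has zero outgoing weights, its incoming weights are arbitrary. If it has zero incoming weights, its output is constant, and any change of its outgoing weights can be absorbed in the next bias. In the bias-free model that constant is zero. If two neurons have equal preactivations, only the sum of their outgoing columns matters.

Now suppose that $\mathbf W$ is not a subnetwork. For $0<j<L$, the entries of $p^j$ are distinct and nonconstant. This is clear for $j=1$. If it holds for some $j<L-1$, then $1$ and the entries of $\sigma(p^j)$ are linearly independent. The conditions on the rows of $W_{j+1}$ and $(W_{j+1}\mid b_{j+1})$ then give it for $j+1$.

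Let $(V_j,c_j)_{j=1}^L$ be a parameter with preactivations $q^j$ such that $q^L=p^L$. We descend through the layers. Suppose that $q^{j+1}=P_{j+1}p^{j+1}$ for some $j\geq1$, that is,
\begin{equation}\label{eq:layer}
V_{j+1}\sigma(q^j)+c_{j+1}=P_{j+1}W_{j+1}\sigma(p^j)+P_{j+1}b_{j+1}.
\end{equation}
At most $2D$ distinct nonconstant polynomials occur among the entries of $p^j$ and $q^j$. Their images under $\sigma$, together with $1$, are linearly independent. As $W_{j+1}$ has no zero column, \eqref{eq:layer} forces every entry of $p^j$ to be an entry of $q^j$. These $d_j$ entries are distinct, so $q^j=P_jp^j$ for a permutation matrix $P_j$. Comparing coefficients in \eqref{eq:layer} gives $V_{j+1}=P_{j+1}W_{j+1}P_j^\top$ and $c_{j+1}=P_{j+1}b_{j+1}$. At the last step, $q^1=P_1p^1$ gives $V_1=P_1W_1$ and $c_1=P_1b_1$.
\end{proof}

\begin{rmk}
The order of growth in (b) cannot be lowered. For $\mathbf d=(1,D,1)$ and $r<D$, the $D$ hidden outputs and the constant $1$ are always linearly dependent. In the bias-free model, the hidden outputs alone are dependent. In either case the last layer can be varied without changing the function, so no parameter is identifiable.
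\end{rmk}

\section{Conclusion}

The Newman--Slater theorem extends from monomials to generic polynomials in the form conjectured in \cite{KMMM}: outside one hypersurface defined over $\QQ$, an activation of large degree separates inputs of every degree. When the inputs have bounded degree, as they do in any fixed architecture, the required activation degree grows only linearly with their number. Both statements give a complete description of the identifiable parameters of MLPs, with or without biases.

Two quantitative questions remain open. For $400k\leq r<10^4k^3(\log k)^2$, Theorem~\ref{thm:linear} places the activations that are not $k$-separating in a countable union of hypersurfaces, and we do not know in general whether one hypersurface suffices. We also do not know the best constant in the linear bound.

\begin{thebibliography}{99}

\bibitem{brotbek} D.~Brotbek. On the hyperbolicity of general hypersurfaces. \emph{Publ. Math. IH\'ES}, 126:1--34, 2017.

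\bibitem{CH} X.~Chang and Y.~Hendi. Linear independence of polynomial compositions with bounded input degree. \emph{arXiv:2610.20825}, 2026.

\bibitem{darondeau} L.~Darondeau. Slanted vector fields for jet spaces. \emph{arXiv:1404.0212}, 2014.

\bibitem{fefferman} C.~Fefferman. Reconstructing a neural net from its output. \emph{Rev. Mat. Iberoamericana}, 10(3):507--556, 1994.

\bibitem{finkel} B.~Finkel, J.~I.~Rodriguez, C.~Wu, and T.~Yahl. Activation degree thresholds and expressiveness of polynomial neural networks. \emph{arXiv:2408.04569}, 2024.

\bibitem{kobayashi} \emph{Kobayashi hyperbolicity conjecture}. Preprint, \emph{arXiv:2612.13488}, 2026.

\bibitem{KMMM} K.~Kohn, G.~L.~Marchetti, A.~Massarenti, and M.~Mella. Linear independence of polynomial compositions and identifiability of deep neural networks. \emph{arXiv:2608.27113}, 2026.

\bibitem{invitation} G.~L.~Marchetti, V.~Shahverdi, S.~Mereta, M.~Trager, and K.~Kohn. Algebra unveils deep learning -- an invitation to neuroalgebraic geometry. In \emph{International Conference on Machine Learning}, 2025.

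\bibitem{merker} J.~Merker. Low pole order frames on vertical jets of the universal hypersurface. \emph{arXiv:0805.3987}, 2008.

\bibitem{NS} D.~J.~Newman and M.~Slater. Waring's problem for the ring of polynomials. \emph{J. Number Theory}, 11(4):477--487, 1979.

\bibitem{roth} K.~F.~Roth. Rational approximations to algebraic numbers. \emph{Mathematika}, 2:1--20, 1955.

\bibitem{razor} V.~Shahverdi, G.~L.~Marchetti, and K.~Kohn. Learning on a razor's edge: Identifiability and singularity of polynomial neural networks. In \emph{International Conference on Learning Representations}, 2026.

\bibitem{siu} Y.-T.~Siu. Hyperbolicity of generic high-degree hypersurfaces in complex projective space. \emph{Invent. Math.}, 202:1069--1166, 2015.

\bibitem{sussmann} H.~J.~Sussmann. Uniqueness of the weights for minimal feedforward nets with a given input-output map. \emph{Neural Networks}, 5(4):589--593, 1992.

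\bibitem{usevich} K.~Usevich, C.~D\'erand, R.~Borsoi, and M.~Clausel. Identifiability of deep polynomial neural networks. \emph{arXiv:2506.17093}, 2025.

\bibitem{voisin} C.~Voisin. On a conjecture of Clemens on rational curves on hypersurfaces. \emph{J. Differential Geom.}, 44:200--213, 1996.

\end{thebibliography}

\end{document}
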